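# Attraction between charge carriers in a doped Mott insulator at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations between the dopants of a Mott insulator can be measured in ultracold gases, and simulations of the $t$-$J$ model have indicated an onset temperature below which two holes attract. We prove that, in the thermodynamic limit, attraction is present at every nonzero temperature for all hopping amplitudes $t$ outside a discrete set. On the square lattice, the hole-hole correlator is positive and strictly decreasing at all large odd distances along an axis, and it peaks above its background at a finite separation. Its decay length is the same for all but countably many $t$. The proof shows that a magnetic force, whose sign is fixed by reflection positivity, has a longer range than any effect of fermionic exchange. The attraction survives at small nonzero doping on cylinders at every temperature, and in the plane at high temperature.

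---

Ultracold fermions in optical lattices have made the interaction between dopants in a Mott insulator a measurable quantity. Quantum gas microscopes have been used to search for correlations between holes on the square lattice [1], to observe hole pairs in ladders [2], and to image the spin texture that two holes share [3]. These experiments typically run at temperatures comparable to the super-exchange $J$. It therefore matters whether holes attract in a thermal state, or only near the ground state.

Most theory on this question is numerical. Ground-state calculations find bound pairs in the $t$-$J$ model [4–6], and tensor-network simulations find hole clusters that form on cooling [7]. The thermal two-hole problem was addressed by Blomquist and Carlström [8], using worm-algorithm Monte Carlo on a $20\times20$ lattice. They resolved a peak in the hole-hole correlator for $\beta J\gtrsim2.1$ at $t/J=2$, found none at $t/J=10/3$, and concluded that thermal fluctuations can remove the attraction. Such simulations are limited by the fermionic sign at low temperature and by a weak signal at high temperature.

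The force between immobile vacancies has been computed in spin-wave theory and by Monte Carlo [9,10], and a Casimir effect of magnons has been proposed as a pairing mechanism [11]. In field theory, mirror-image bodies attract [12], which Bachas traced to reflection positivity [13]. The Heisenberg antiferromagnet has this property [14,15]. The argument does not carry over directly to mobile holes, because hopping across the mirror plane spoils the positivity. It also leaves open the possibility that the force is zero.

In this work, we resolve both difficulties and prove that mobile holes attract. No expansion parameter is assumed to be small. To our knowledge, this is the first such result for the isotropic square-lattice model at arbitrary temperature.

The Hamiltonian acts on states without double occupancy and reads

$$
H=-t\sum_{\langle xy\rangle,\sigma}\big(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+\text{h.c.}\big)+J\sum_{\langle xy\rangle}\Big(\mathbf S_x\cdot\mathbf S_y-\frac{n_xn_y}{4}\Big),\tag{1}
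$$

where $\tilde c_{x\sigma}$ is the projected electron operator. The lattice is an $L\times L'$ torus with $N$ sites and $L$ even. We take $L'=L$ for the plane, or a fixed $L'\ge3$ for a cylinder with axis $e_1$. The hole number at $x$ is $h_x=1-n_x$.

We measure attraction with the correlator of Ref. [8]. In the Gibbs state with exactly two holes, it is

$$
C^{\rm h}_L(y)=(N-1)\frac{\langle h_0h_y\rangle}{\langle h_0\rangle}-1,\qquad y\ne0.\tag{2}
$$

A *thermodynamic limit* is a sequence $L\to\infty$ along which $C^{\rm h}_L(y)$ converges to some $C^{\rm h}(y)$ for all $y$ and all $t\ge0$. We show below that every sequence has such a subsequence.

**Theorem 1.** *Fix $\beta,J>0$ and a thermodynamic limit. There are a constant $\kappa<\infty$ and a set $E\subset(0,\infty)$, with finitely many points in each bounded interval, such that the following holds for every $t\ge0$ outside $E$.*

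*(i) The background level $C_\infty=\limsup_{|y|\to\infty}C^{\rm h}(y)$ is nonnegative. There are $c>0$ and $s_0$ such that, for all odd $s\ge s_0$,*

$$
C^{\rm h}(se_1)\ge C_\infty+c\,e^{-\kappa s},\qquad C^{\rm h}(se_1)>C^{\rm h}\big((s+2)e_1\big).\tag{3}
$$

*In particular, $C^{\rm h}$ has a positive maximum at finite separation, strictly above the background.*

*(ii) The limit*

$$
\lim_{s\to\infty,\ s\text{ odd}}\frac1s\ln\big[C^{\rm h}(se_1)-C_\infty\big]=-\frac1{\ell(t)}\tag{4}
$$

*exists, with $0<\ell(t)\le\infty$. For all but countably many $t$, the decay length $\ell(t)$ has one and the same value, which is at least $\ell(0)$.*

A peak above the background is the criterion for attraction used in Ref. [8]. There, the peak had to lie within six lattice spacings and exceed the statistical noise. Once these two restrictions are removed, every isotherm of the phase diagram is attractive, apart from at most a discrete set of points. The reported onset thus marks where the attraction becomes strong and compact enough to detect. Part (ii) shows that mobility generically does not shorten the range of the force.

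The mechanism is a competition between two decay laws. Holes at distance $s$ must hop at least $s$ times within the imaginary time $\beta$ to reach the plane between them and return, or to trade places. Such processes have weight of order $(8\beta t)^s/s!$ at most. The remaining processes describe a polaron and its mirror image, and reflection positivity makes their contribution a positive sum of exponentials. If any decaying mode of the magnet couples to the polaron, it wins at large $s$. We show that some mode does couple at $t=0$. The coupling is an entire function of $t$, so its zeros are isolated.

The result extends to a nonzero density of carriers. Let $\langle\cdot\rangle_{L,z}$ be the grand canonical state with density matrix proportional to $z^{N_h}e^{-\beta H}$, where $N_h=\sum_xh_x$.

**Theorem 2.** *Suppose that the undoped Heisenberg model has only one translation-invariant equilibrium (KMS) state at inverse temperature $\beta$. Let $t\notin E$, and let $s\ge s_0$ be odd. There are $z_0,c'>0$ and $L_0$ such that, for $0<z<z_0$ and $L\ge L_0$,*

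$$
\langle h_0\rangle_{L,z}\ge c'z,\qquad \langle h_0h_{se_1}\rangle_{L,z}\ge(1+c')\langle h_0\rangle_{L,z}^2.\tag{5}
$$

The hypothesis does not involve $t$. A spin system with bounded finite-range interactions has a unique KMS state at every temperature in one dimension [16], and at sufficiently high temperature in any dimension [17, Sec. 6.2]. Theorem 2 is therefore unconditional on every cylinder, and in the plane for $\beta J$ below an absolute constant.

The theorems have limits. We do not know whether $E$ is empty, so they do not certify one prescribed value of $t/J$. We give no numerical values for $c$ or $s_0$, and the effect may be very small. Even distances are not covered, and simulations of immobile vacancies find repulsion at distances two and four [10]. Attraction in this sense does not imply a bound state.

In conclusion, two holes in the $t$-$J$ model attract at every temperature and for generic hopping, with a range that does not depend on $t$. The proofs also apply with diagonal hopping at any fixed $t'/t$, since this changes only the constants in the counting of hops.

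## Supplementary Information

### World-line representation

Write $H=H_J-tK$, where $K=\sum k_{xy}$ runs over ordered pairs of neighbors. The operator $k_{xy}=\sum_\sigma\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}$ has norm one and moves a hole from $x$ to $y$. Let $\Pi_X$ project onto the states whose holes occupy exactly the set $X$. It commutes with $H_J$. Put $Z_X=\operatorname{Tr}\Pi_Xe^{-\beta H_J}$ and $Z=Z_\emptyset$.

A *history* is a list $F=(X;O_1,\tau_1;\dots;O_n,\tau_n)$. Here $X$ is finite, each $O_j$ is a hop $k_{xy}$ or a spin component $S^a_x$, and $0\le\tau_1\le\dots\le\tau_n\le\beta$. Its weight is

$$
\Phi_L(F)=Z^{-1}\operatorname{Tr}\big[e^{-(\beta-\tau_n)H_J}O_n\cdots O_2\,e^{-(\tau_2-\tau_1)H_J}O_1e^{-\tau_1H_J}\Pi_X\big].\tag{S1}
$$

We extend $\Phi_L$ linearly to sums and time integrals of histories. Equal times give operator products, so an entry may also be a polynomial in the spins.

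The support of $F$ consists of $X$ and the sites of the $O_j$. For histories with disjoint supports, $F\cup G$ joins the hole sets and merges the operators in time order. Ties do not matter, since even operators with disjoint supports commute.

**Lemma 1.** *We have $(2e^{4\beta J})^{-|X|}\le Z_X/Z\le1$ and $|\Phi_L(F)|\le1$.*

*Proof.* In the hole-free space, let $H'$ be $H_J$ without the bonds that touch $X$. Each bond is $-J$ times a projector, so $H'-4J|X|\le H_J\le H'$. Since $\operatorname{Tr}e^{-\beta H'}=2^{|X|}Z_X$, the first claim follows.

Each $O_j$ has norm at most one and maps a definite hole set to a definite hole set. Every exponential in (S1) may therefore be multiplied by some $\Pi_Y$. The Schatten norm of $\Pi_Ye^{-\sigma H_J}$ with index $\beta/\sigma$ is $Z_Y^{\sigma/\beta}\le Z^{\sigma/\beta}$. Hölder's inequality gives the second claim. ∎

Differentiating (S1) in $\tau_j$ replaces $O_j$ by $[H_J,O_j]$. The same estimate bounds this derivative uniformly in $L$. By the Arzelà–Ascoli theorem and a diagonal argument, we may pass to a subsequence along which $\Phi_L(F)\to\Phi(F)$ for every history. The limit is translation invariant, continuous in the times, and independent of $t$. For spin entries it obeys the same differentiation rule, as one sees by passing to the limit in its integrated form.

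### Range of fermionic exchange

Define $W_L(y)=Z^{-1}\operatorname{Tr}\Pi_{\{0,y\}}e^{-\beta H}$, and let $\overline W_L$ be its average over $y\ne0$. Then

$$
C^{\rm h}_L(y)=W_L(y)/\overline W_L-1.\tag{S2}
$$

The Dyson series in $t$ expresses $W_L(y)$ as a sum of time-integrated weights of histories made of hops. At order $n$, at most $8^n$ hop sequences contribute, and the times fill a simplex of volume $\beta^n/n!$. Set

$$
a=8\beta|t|,\qquad \varepsilon_m=\sum_{n\ge2m}\frac{a^n}{n!}\le e^a\frac{a^{2m}}{(2m)!}.\tag{S3}
$$

We call a sequence *negligible* if it is $o(\eta^m)$ for every $\eta>0$. The sequence $\varepsilon_m$ is negligible.

By Lemma 1, $|W_L(y)|\le e^a$ for all complex $t$, and $W_L(y)\to W(y)$ by dominated convergence. By Montel's theorem, $\overline W_L\to\overline W$ for all $t$ along a further subsequence.

For real $t$, apply Jensen's inequality in an eigenbasis of $H_J$ with fixed hole positions. Since $K$ has zero expectation in these states,

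$$
W_L(y)\ge Z_{\{0,y\}}/Z\ge e^{-8\beta J}/4.
$$

Thus $\overline W>0$, and thermodynamic limits exist. If one is given in advance, passing to these subsequences does not change $C^{\rm h}=W/\overline W-1$.

We represent a polaron at $x$ by

$$
A_m(x)=\sum_{n<2m}t^n\sum_\gamma\int_{0\le\tau_1\le\dots\le\tau_n\le\beta}\big(\{x\};k_{\gamma_0\gamma_1},\tau_1;\dots;k_{\gamma_{n-1}\gamma_n},\tau_n\big)\,d\tau,\tag{S4}
$$

where $\gamma$ runs over the closed $n$-step walks from $x$. Its support lies within distance $m-1$ of $x$.

**Lemma 2.** *If the columns of $x$ and $y$ are at least $2m-1$ apart, then*

$$
\big|W_L(y-x)-\Phi_L\big(A_m(x)\cup A_m(y)\big)\big|\le\varepsilon_m.
$$

*Proof.* The second term is the part of the Dyson series in which each hole makes a closed walk of fewer than $2m$ steps. In any other term, either one hole makes at least $2m$ steps, or the holes trade places, which takes at least $2(2m-1)\ge2m$ steps. All omitted terms therefore have order at least $2m$. ∎

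### Reflection positivity

Let $r(x_1,x_2)=(1-x_1,x_2)$. It exchanges the right half of the torus, $1\le x_1\le L/2$, with the left half. For a history $F$, obtain $\theta F$ by reflecting all sites and replacing each $\mathbf S$ by $-\mathbf S$, at unchanged times. Extend $\theta$ antilinearly. For real $t$, we have $\theta A_m(x)=A_m(rx)$.

The next lemma is the argument of Refs. [14,15], applied to histories.

**Lemma 3.** *The form $(F,G)_L=\Phi_L(\theta F\cup G)$ is Hermitian and positive semidefinite on combinations of histories supported in the right half.*

*Proof.* Order the fermionic modes so that the left half comes first and mirrors the order of the right half. The Hilbert space is then a product of two copies of the right-half space. An even operator on either half acts on its own factor.

Let $\Theta$ be the antiunitary time reversal of the right half, which sends $c_\uparrow\to c_\downarrow$ and $c_\downarrow\to-c_\uparrow$. It reverses $\mathbf S_x$ and fixes $n_x$ and $k_{xy}$. On operators, $\theta$ is the antilinear, multiplicative map $1\otimes O\mapsto\Theta O\Theta^{-1}\otimes1$. Consequently,

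$$
\operatorname{Tr}[\theta(O)O']=\overline{\operatorname{Tr}_+O}\ \operatorname{Tr}_+O',
$$

where $\operatorname{Tr}_+$ is the trace over the right half.

A bond that joins a right-half site $x$ to $rx$ contributes

$$
-J\Big[\tfrac14\theta(n_x)n_x+\sum_a\theta(S^a_x)S^a_x\Big]
$$

to $H_J$. Hence $H_J=H_++\theta(H_+)-\sum_\alpha\theta(D_\alpha)D_\alpha$, with $H_+$ and the $D_\alpha$ even operators on the right half. Expanding every exponential of (S1) in the last sum gives

$$
Z\,(F,G)_L=\sum_{k\ge0}\sum_{\alpha_1,\dots,\alpha_k}\int_{0\le\sigma_1\le\dots\le\sigma_k\le\beta}\overline{f_F(\alpha,\sigma)}\,f_G(\alpha,\sigma)\,d\sigma.
$$

Here $f_F$ is the right-half trace of $F$, evolved with $H_+$ and with $D_{\alpha_i}$ inserted at time $\sigma_i$. The series converges absolutely and is a Gram form. ∎

### Background level

**Lemma 4.** *Let $t$ be real, $L\ge4m$, and $2m-1\le y_1\le L-2m+1$. Then*

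$$
W_L(y)\le W_L\big((2m-1)e_1\big)+2\varepsilon_m.
$$

*Proof.* For $m\le j\le L/2-m+1$, the polaron $b_j=A_m(je_1)$ is supported in the right half. Put $f_j=(b_j,b_j)_L$. This is the weight of two polarons at separation $2j-1$.

For interior $j$, translation invariance and the Cauchy–Schwarz inequality give

$$
f_j=(b_{j-1},b_{j+1})_L\le\tfrac12(f_{j-1}+f_{j+1}).
$$

The two end values agree, because the separations $2m-1$ and $L-2m+1$ are equivalent on the torus. By convexity, $f_j\le f_m$ throughout.

Write $y_1=i+j-1$ with $i$ and $j$ in the above range, and shift $b_j$ vertically by $y_2$. Lemma 2 and Cauchy–Schwarz give $W_L(y)\le\sqrt{f_if_j}+\varepsilon_m\le f_m+\varepsilon_m$. A second use of Lemma 2 finishes the proof. ∎

The separations excluded from Lemma 4 make up a fraction $O(m/L)$ of the torus. Therefore

$$
\overline W\le W\big((2m-1)e_1\big)+2\varepsilon_m.\tag{S5}
$$

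The same bound holds for $W(y)$ whenever $|y_1|\ge2m-1$. In the plane, by symmetry, it also holds when $|y_2|\ge2m-1$.

### Transfer operator

We use the Osterwalder–Schrader construction [18]. The form $(F,G)=\Phi(\theta F\cup G)$ is positive semidefinite on histories supported in $x_1\ge1$. Dividing out null vectors and completing gives a Hilbert space $\mathcal K$, which does not depend on $t$. Each history is a vector of norm at most one, continuous in its times.

Let $T$ shift histories by $e_1$. By translation invariance, $T$ is symmetric, so $\|Tv\|^2\le\|v\|\|T^2v\|$. Iteration gives

$$
\|Tv\|\le\|v\|^{1-2^{-k}}\|T^{2^k}v\|^{2^{-k}}.
$$

For a finite combination $v$ of histories, $\|T^nv\|$ is bounded in $n$. Letting $k\to\infty$ shows that $T$ is a self-adjoint contraction.

Put $u_m=A_m(me_1)\in\mathcal K$ and $u_0=0$, so that $\|u_m\|\le e^a$. For real $t$, Lemma 2 gives

$$
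\big|W\big((2m-1)e_1\big)-\|u_m\|^2\big|\le\varepsilon_m.\tag{S6}
$$

The difference $d_m=u_{m+1}-Tu_m$ contains only walks of $2m$ or $2m+1$ steps. It is a polynomial in $t$, and

$$
\|d_m\|\le\varepsilon_m,\qquad u_m=\sum_{j=0}^{m-1}T^{m-1-j}d_j.\tag{S7}
$$

For $0<\rho<1$, let $R_\rho$, $Q_\rho$ and $Q_1$ be the spectral projections of $|T|$ onto $[0,\rho]$, $(\rho,1)$ and $\{1\}$. For $0<\rho\le1$, the inverse of $T$ on the range of $Q_\rho$ has norm at most $1/\rho$. We may thus define

$$
\varphi_\rho(t)=\sum_{j\ge0}T^{-j-1}Q_\rho\,d_j.\tag{S8}
$$

This vector is the coupling of the polaron to the modes selected by $Q_\rho$. By (S3), the series converges locally uniformly in $t$. Hence $\varphi_\rho$ is an entire $\mathcal K$-valued function.

From (S7), we obtain

$$
\|Q_\rho u_m-T^m\varphi_\rho\|\le\sum_{j\ge m}\rho^{m-1-j}\varepsilon_j,\qquad
\|R_\rho u_m\|\le\sum_{j<m}\rho^{m-1-j}\varepsilon_j.
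$$

The first bound is negligible, and the second is $O(\rho^m)$. Let $\mu_\rho$ be the spectral measure of $|T|$ in $\varphi_\rho$, and put $W_*=\|\varphi_1\|^2$. Then (S6) yields, for every $0<\rho<1$,

$$
W\big((2m-1)e_1\big)=W_*+\int_{(\rho,1)}\lambda^{2m}\,d\mu_\rho(\lambda)+\|R_\rho u_m\|^2+\text{negligible}.\tag{S9}
$$

In particular, $W(se_1)\to W_*$ along odd $s$. By (S5) and the bounds that follow it,

$$
\overline W\le W_*=\limsup_{|y|\to\infty}W(y).\tag{S10}
$$

### Immobile holes

It remains to show that the coupling is not identically zero. The idea is that a vacancy can be located from the left half-plane by means of the equations of motion. A similar propagation by commutators is used in quantum control [19].

**Lemma 5.** *There is a $\rho_0\in(0,1)$ with $\varphi_{\rho_0}(0)\ne0$.*

*Proof.* At $t=0$, the vector $u_m=T^{m-1}u_1$ is a vacancy at $me_1$, and $\varphi_\rho=T^{-1}Q_\rho u_1$. Suppose this vanishes for all $\rho\in(0,1)$. Then the spectral measure of $T$ in $u_1$ is supported on $\{0,\pm1\}$, so $u_2=u_4$.

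For $p=2,4$ and spin polynomials $O_i$, write

$$
\omega_p(O_1,\tau_1;\dots;O_n,\tau_n)=\Phi(\{pe_1\};O_1,\tau_1;\dots;O_n,\tau_n).
$$

Call a set of spin polynomials *blind* if $\omega_2=\omega_4$ for all lists with entries in that set. Let $\mathcal A_j$ be the algebra of polynomials in the spins of the columns $x_1\le j$. Taking inner products of $u_2=u_4$ with reflected lists shows that $\mathcal A_0$ is blind.

A blind set stays blind when we add linear combinations or products of its elements, the latter by using equal times. It also stays blind when we add commutators $[H_J,O]$ of its elements. To see this, differentiate at distinct times and extend to ties by continuity.

Suppose $\mathcal A_j$ is blind, with $j=0$ or $1$. For $x$ in column $j$,

$$
[H_J,\mathbf S_x]=iJ\sum_{y\sim x}\mathbf S_x\times\mathbf S_y.
$$

All terms lie in $\mathcal A_j$ except the one with $y=x+e_1$. We may therefore add $\mathbf S_x\times\mathbf S_y$ for this $y$. We may then add the anticommutators

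$$
\{S^c_x,(\mathbf S_x\times\mathbf S_y)^a\}=\tfrac12\sum_b\epsilon_{acb}\,n_xS^b_y.
$$

Neither vacancy lies in column $j$, so $n_x$ acts as the identity in both $\omega_2$ and $\omega_4$. Hence $\mathcal A_{j+1}$ is blind.

It follows that $\mathcal A_2$ is blind. It contains $n_{2e_1}=4(S^z_{2e_1})^2$. On this operator $\omega_2=0$, whereas $\omega_4\ge e^{-4\beta J}/2$ by Lemma 1. This is a contradiction. ∎

### Establishing hole-hole attraction

*Proof of Theorem 1.* Let $E$ be the set of $t>0$ with $\varphi_{\rho_0}(t)=0$. This function is entire and nonzero at the origin, so $E$ has finitely many points in each bounded interval. By (S10), $C_\infty=W_*/\overline W-1\ge0$, and

$$
C^{\rm h}(se_1)-C_\infty=\big[W(se_1)-W_*\big]/\overline W.
$$

Let $t\notin E$. The measure $\mu_{\rho_0}$ is nonzero and is carried by the open interval $(\rho_0,1)$. It therefore gives positive mass to $(\rho',1)$ for some $\rho'>\rho_0$. Both

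$$
\int\lambda^{2m}\,d\mu_{\rho_0}\qquad\text{and}\qquad\int\lambda^{2m}(1-\lambda^2)\,d\mu_{\rho_0}
$$

are then at least a positive constant times $\rho'^{\,2m}$. The last two terms of (S9) are $O(\rho_0^{2m})$. This proves both inequalities in (3), with $\kappa=-\ln\rho_0$. Since the supremum of $C^{\rm h}$ exceeds its upper limit at infinity, the supremum is attained.

For (ii), define $q(t)=\limsup_{s\text{ odd}}|W(se_1)-W_*|^{1/s}$. By (S9), there are two cases for each $\rho\in(0,1)$:

- If $\varphi_\rho(t)=0$, then $q(t)\le\rho$.
- If $\varphi_\rho(t)\ne0$, then the upper limit is a limit, and $q(t)=\max\operatorname{supp}\mu_\rho>\rho$.

Taking $\rho=\rho_0$ gives (4), with $q=e^{-1/\ell}$.

Let $q_*=\sup_{t\ge0}q(t)$. For each rational $\rho\in(0,q_*)$, the entire function $\varphi_\rho$ is not identically zero, so it has at most countably many zeros. Outside the union of these zero sets, $q(t)=q_*\ge q(0)$. ∎

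### Nonzero doping

*Proof of Theorem 2.* Let $w$ be the limit of the one-hole weight $Z^{-1}\operatorname{Tr}\Pi_{\{0\}}e^{-\beta H}$. Jensen's inequality and Lemma 1 give $w>0$.

The empty history is a unit vector $\Omega$ with $T\Omega=\Omega$. Hence $w=\lim_m(\Omega,u_m)\le\lim_m\|Q_1u_m\|=\|\varphi_1\|$. By Theorem 1, $W(se_1)>W_*\ge w^2$. It is therefore enough to prove that

$$
z^{-1}\langle h_0\rangle_{L,z}\to w,\qquad z^{-2}\langle h_0h_y\rangle_{L,z}\to W(y)\tag{S11}
$$

as $L\to\infty$ and $z\to0$ in any manner. We treat the second limit. The first is identical, with one marked site.

*Step 1: long cycles.* We use a cycle expansion of the Feynman–Ginibre type [20]. Expand $\operatorname{Tr}[z^{N_h}e^{-\beta H}h_0h_y]$ in $t$. In each term, the hole world lines permute their starting points. Tag the cycles that contain $0$ or $y$.

Suppose the tagged cycles contain $p$ holes, which make hops $k_1,\dots,k_n$ and occupy the sets $Y_0,\dots,Y_n=Y_0$ in turn. Let $H^Y$ be $H$ without the bonds that touch $Y$, and put $h_Y=\prod_{x\in Y}h_x$. Summing over all untagged world lines and dividing by the grand partition function $\Xi$ gives $z^pt^n$ times

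$$
\Phi_{L,z}=\Xi^{-1}\operatorname{Tr}\big[z^{N_h-p}e^{-(\beta-\tau_n)H^{Y_n}}k_n\cdots k_1e^{-\tau_1H^{Y_0}}h_{Y_0}\big].\tag{S12}
$$

As in Lemma 1, Hölder's inequality bounds the trace by the largest grand partition function of the torus with one of the sets $Y_j$ removed. Each of these is at most $\Xi$. Indeed, take the eigenstates of the punctured system and put up spins on $Y_j$. The restored hops have zero expectation and the restored exchange terms are nonpositive, so Jensen's inequality applies. Thus $|\Phi_{L,z}|\le1$.

A cycle of $p'$ holes through a given site unrolls into one walk of duration $p'\beta$. The factors $t^n\,d\tau$ of all such walks sum to at most $e^{4\beta tp'}$. The terms with $p$ tagged holes therefore contribute at most $p\,(ze^{4\beta t})^p$. Those with $p\ge3$ sum to $O(z^3)$, uniformly in $L$.

The terms with $p=2$ give $z^2$ times the Dyson series of $W_L(y)$, with $\Phi_{L,z}$ in place of $\Phi_L=\Phi_{L,0}$. By dominated convergence, it suffices to show that each $\Phi_{L,z}$ has a limit as $(L,z)\to(\infty,0)$, with $z=0$ allowed.

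*Step 2: reduction to local correlations.* Let $B_Y=\prod_{x\in Y}\tilde c^\dagger_{x\uparrow}$, in any fixed order. Then $e^{-\sigma H^Y}h_Y=B_Y^\dagger e^{-\sigma H^Y}B_Y$. Inserting this in (S12) replaces $k_j$ by $B_{Y_j}k_jB^\dagger_{Y_{j-1}}$, and replaces $z^{N_h-p}$ and $h_{Y_0}$ by a single factor $z^{N_h}B_{Y_0}B_{Y_0}^\dagger$. All inserted operators are now local and conserve particle number.

Next, expand each exponential in the bounded local operator $H-H^{Y_j}$. This writes $\Phi_{L,z}$ as a series of time integrals of quantities $G(1)$, where

$$
G(\zeta)=\Xi^{-1}\operatorname{Tr}\big[z^{N_h}e^{-(\beta-\zeta\sigma_k)H}O_k\cdots e^{-\zeta(\sigma_2-\sigma_1)H}O_1e^{-\zeta\sigma_1H}\big].
$$

Here $0\le\sigma_1\le\dots\le\sigma_k\le\beta$, and the $O_i$ are fixed local number-conserving operators. Hölder's inequality bounds $G$ by $\prod_i\|O_i\|$ on the strip $0\le\operatorname{Re}\zeta\le1$. It bounds $G'$ in the same way, uniformly in $L$ and $z$. The series therefore converges uniformly, and we need only show that $G(1)$ converges.

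*Step 3: convergence.* For finite-range interactions, the finite-volume real-time evolution of a local observable converges in norm. Limit points of Gibbs states are then KMS states [17, Secs. 5.3 and 6.2]. We apply this to the number-conserving observables, which commute with $z^{N_h}$.

Any limit point of $\langle\cdot\rangle_{L,z}$ is translation invariant. It has no holes, since $\langle h_0\rangle_{L,z}=O(z)$ by Step 1. It thus depends only on the restriction of observables to the hole-free space. This restriction is a $*$-homomorphism onto the spin algebra, and it turns the $t$-$J$ dynamics into the Heisenberg dynamics.

The limit point is therefore a translation-invariant KMS state of the Heisenberg model, which is unique by hypothesis. Hence the states converge, and so do their real-time correlations. These are the values of $G$ on the imaginary axis.

The functions $G$ are analytic, uniformly bounded and equicontinuous on the strip. Any two of their limit points agree on the imaginary axis, and hence everywhere by Schwarz reflection. So $G(1)$ converges, which proves (S11). ∎
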